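\documentclass[11pt]{amsart}
\usepackage[hmarginratio={1:1}]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\SBor{\mathbf{SBor}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Sh{\mathrm{Sh}}
\newcommand\Sub{\operatorname{Sub}}
\newcommand\inc{\mathrm{inc}}
\newcommand\TOA{{3\mathrm{OA}}}
\newcommand\ku{\mathrm{K}}
\newcommand\ini{\mathbf{0}}
\newcommand\tm{\mathbf{1}}
\newcommand\two{\mathbf{2}}
\newcommand\pow{\mathcal{P}}
\newcommand\yon{\mathrm{y}}
\newcommand\Bo{\mathsf{Bo}}
\newcommand\cBo{\mathsf{cBo}}
\newcommand\uBo{\mathsf{uBo}}
\newcommand\Dec{\mathsf{Dec}}
\newcommand\code{\mathsf{code}}
\newcommand\basic{\mathsf{basic}}
\newcommand\nil{\mathsf{nil}}
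\newcommand\defword[1]{\textbf{#1}}
\renewcommand\phi{\varphi}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{The Borel Topos without Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Helfer, Lutz, and Shinko that a sentence of third-order arithmetic is true of Borel maps exactly when its Kuroda translation holds in the Borel topos.
In place of Kripke-Joyal forcing, it uses one fact: a sheaf is initial if and only if it has no points.
We also shorten the proof of their second main result, Borel myopia.
Both proofs apply to both of their topoi.
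\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In \emph{Borel mathematics}, one works with standard Borel spaces and admits only those maps and relations which are Borel.
Helfer, Lutz, and Shinko \cite{HLS} have shown that this practice is captured by the internal logic of a topos \( \cE \) of sheaves on the standard Borel spaces, and also by that of a variant \( \cE^\inc \).

Their proof, the only one we know of, analyses the Kripke-Joyal forcing relation.
It compares forcing over an arbitrary space with forcing over a point, and then unwinds the forcing clause for each logical symbol.
The aim of this paper is to show that this analysis can be dispensed with.
In both topoi, an object is initial exactly when it has no points.
Consequently there are only two truth values, so the connectives act on sentences by the classical truth tables.
Moreover, each quantifier of a Kuroda translation merely asks whether a certain subobject is initial, which is to ask whether it has a point.

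This property of a topos is not new.
It was taken as an axiom by McLarty \cite{McL}, and is called the \emph{Nullstellensatz} in \cite{RS}.
Its connection with double negation is studied in \cite{McL} and by Menni \cite{Men}, who shows in a more general setting that the functor of points preserves Heyting complements.
Our induction has the form of the truth lemma in Henkin's completeness proof, and extends the familiar fact that taking points in a \emph{well-pointed} topos preserves first-order logic (see \cite{Awo}).
Also related are the \emph{quasi-Borel spaces} of \cite{HKSY}, which are the concrete sheaves in \( \cE^\inc \) \cite{MMS}.
It is already observed in \cite[\S\S3.3--3.4]{HLS} that the two topoi are two-valued with double-negation subtopos \( \Set \), but these facts are not used there to prove the main theorem.

\subsection{Main results}
Let \( \cD \) be either \( \cE \) or \( \cE^\inc \).
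The main theorem of \cite{HLS} is the following.

\begin{thmA}[see Theorem~\ref{thm:main}]
A sentence of third-order arithmetic is true under the Borel interpretation if and only if its Kuroda translation holds in \( \cD \).
\end{thmA}

We prove all three versions given there: for the basic language, for the extended language, and for a general site \cite[Theorems~4.3, 4.9, and 4.5]{HLS}.
No result of that paper is assumed.
The Kripke-Joyal semantics and the forcing computations (Proposition~2.2, Lemma~4.6, and Proposition~4.7 there) are replaced by the short proofs of Theorem~\ref{thm:general} and Lemma~\ref{lem:site}.
The separate results on constant sheaves and on exponentials (Propositions~2.5, 3.5, 3.7 and Lemma~3.8 there) are replaced by the remark that the Yoneda embedding preserves countable products and coproducts.
We retain from \cite{HLS} the hypothesis on the site and the use of Suslin's theorem to prove subcanonicity.

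The second main result of \cite{HLS}, stated there for \( \cE \), is \emph{Borel myopia}.

\begin{thmB}[see Theorem~\ref{thm:myopia}]
Internally in \( \cD \), a subset of \( \two^\N \) is decidable if and only if it is Borel, if and only if it has a Borel code.
\end{thmB}

The original proof establishes four inclusions, the last of which produces codes by passing to an infinite fibre product of covers.
We carry the codes along in the \( \sigma \)-algebra argument which that proof already contains.
This leaves a cycle of three inclusions, and the fibre product is not needed.

\subsection{Further results}
The proofs give a little more:
\begin{itemize}
\item The Nullstellensatz is necessary as well as sufficient for the general transfer theorem (Remark~\ref{rmk:converse}).
\item Markov's principle holds in \( \cE^\inc \), where it was suspected in \cite[\S3.3]{HLS} to fail (Corollary~\ref{cor:markov}).
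\item Theorems A and B also hold for the canonical topology, with no assumption on the continuum (Remark~\ref{rmk:canonical}).
\end{itemize}

\section{Preliminaries}
We use only textbook facts, from \cite{MM,Joh} for topoi and from \cite{Kec} for descriptive set theory.
The metatheory is ZFC.

\subsection{Elementary topoi}
Let \( \cT \) be an elementary topos, with initial object \( \ini \) and terminal object \( \tm \).
A \defword{point} of an object \( X \) is a morphism \( \tm \to X \), and \( \Gamma X \) is the set of points.

A \defword{structure} \( M \) in \( \cT \) for a many-sorted first-order language interprets sorts as objects, function symbols as morphisms, and relation symbols as subobjects.
As \( \Gamma \) preserves products and monomorphisms, applying it gives an ordinary structure \( \Gamma M \).

A formula \( \psi \) whose only free variable is \( x : X \) defines a subobject \( [\psi]_x \) of \( X \).
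A sentence \( \phi \) defines a subobject \( [\phi] \) of \( \tm \), and we write \( \cT \vDash \phi \) if \( [\phi] = \tm \).
We need the following properties of this interpretation \cite[\S D1.2]{Joh}, \cite[\S\S IV.8--9]{MM}.
\begin{enumerate}[(L1)]
\item Each \( \Sub(X) \) is a Heyting algebra with least element \( \ini \), and pullback preserves its operations.
These operations interpret the connectives.
Atomic formulas are interpreted by equalizers and pullbacks.
\item Substitution is pullback: \( [\psi(a)] = a^*[\psi]_x \) for a constant \( a \colon \tm \to X \).
\item \( [\exists x\, \psi] = \ini \) iff \( [\psi]_x = \ini \), and \( [\forall x\, \psi] = \tm \) iff \( [\psi]_x = X \).
These are instances of the adjunctions which define the quantifiers.
\end{enumerate}

\subsection{Grothendieck topoi}\label{subsec:groth}
In a topos of sheaves, coproducts are disjoint and stable under pullback.
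The natural numbers object is \( \N = \coprod_{n} \tm \), with arithmetic induced by the usual arithmetic of the indices \cite[\S VI.1]{MM}.
The list object \( X^{<\N} \) is \( \coprod_n X^n \).
If \( A = \coprod_{i \in I} \tm \), then \( X^A = \prod_{i \in I} X \).
Finally, since \( X \times \N = \coprod_n X \), a subobject of \( X \times \N \) is a sequence of subobjects of \( X \), and the quantifiers \( \exists n : \N \) and \( \forall n : \N \) take its join and its meet.

\subsection{Standard Borel spaces}
The category \( \SBor \) of standard Borel spaces and Borel maps is essentially small.
It has countable limits and coproducts, computed on underlying sets, and a Borel subset of a standard Borel space is standard Borel \cite[\S12.B, 13.4]{Kec}.
The image of a Borel set under a Borel map is analytic, as is a countable union of analytic sets \cite[14.4]{Kec}.
\emph{Suslin's theorem} says that an analytic set with analytic complement is Borel \cite[14.11]{Kec}.

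\section{The Borel Grothendieck topoi}

\begin{defn}[\cite{HLS}]
The covers of the pretopology \( J_\SBor \) are the countable, jointly surjective families of Borel maps.
Those of \( J_\SBor^\inc \) are the ones consisting of injections.
The corresponding topoi of sheaves are \( \cE \) and \( \cE^\inc \).
\end{defn}

Write \( \yon X = \SBor(-,X) \).
The next proposition has an analogue for quasi-Borel spaces in \cite[Proposition~19]{HKSY}.

\begin{propn}\label{propn:yoneda}
The functor \( \yon \) is a full embedding \( \SBor \to \cD \) which preserves countable limits and countable coproducts.
\end{propn}

\begin{proof}
Let \( (a_i \colon U_i \to X)_i \) be a cover, and let \( f_i \colon U_i \to Y \) be Borel maps which agree on the pullbacks \( U_i \times_X U_j \).
There is a unique function \( f \colon X \to Y \) with \( f a_i = f_i \) for all \( i \).
For \( B \subseteq Y \) Borel, the set \( f^{-1}(B) = \bigcup_i a_i(f_i^{-1}(B)) \) is analytic, and so is its complement \( f^{-1}(Y \setminus B) \).
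By Suslin's theorem, \( f \) is Borel.
Thus \( \yon Y \) is a sheaf, and \( \yon \), like every Yoneda embedding, is fully faithful and preserves limits.

Now let \( F \) be a sheaf.
The empty family covers \( \emptyset \), so \( F(\emptyset) \) is a singleton.
The sheaf condition for a countable Borel partition \( X = \coprod_i X_i \) therefore reads \( F(X) \cong \prod_i F(X_i) \).
By Yoneda's lemma, this says that \( \yon X = \coprod_i \yon X_i \).
\end{proof}

\subsection{Decidable subsheaves}
This subsection is not needed for Theorem~A.
A subobject \( S \) of \( X \) is \defword{decidable} if \( S \vee \neg S = X \).
The following facts also appear in \cite[\S\S3.1, 4.3]{HLS}; we derive them directly from Proposition~\ref{propn:yoneda}.

\begin{cor}\label{cor:dec}
For \( Z \in \SBor \), the map \( B \mapsto \yon B \) is a bijection from the Borel subsets of \( Z \) to the decidable subobjects of \( \yon Z \).
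It takes complements, countable intersections, and countable unions to negations, meets, and joins in \( \Sub(\yon Z) \).
\end{cor}

\begin{proof}
Decidable subobjects of \( \yon Z \) correspond, by pulling back one summand, to morphisms \( \yon Z \to \tm + \tm = \yon\two \), and hence to Borel maps \( Z \to \two \).
The other summand pulls back to the negation.
As \( \yon \) preserves countable limits, this gives all the claims except the one about unions.
For that, write \( \bigcup_n B_n \) as a disjoint union of Borel sets \( B_n' \subseteq B_n \).
Then \( \yon(\bigcup_n B_n) = \coprod_n \yon B_n' \le \bigvee_n \yon B_n \le \yon(\bigcup_n B_n) \).
\end{proof}

\begin{cor}\label{cor:markov}
In \( \cD \), the formula \( \exists n.\ \alpha(n) = 1 \), with \( \alpha : \two^\N \), is decidable.
Hence Markov's principle holds: for decidable \( p \subseteq \N \), \( \neg\neg\exists n.\ n \in p \) implies \( \exists n.\ n \in p \).
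\end{cor}

\begin{proof}
The sort \( \two^\N \) is interpreted as \( \prod_n \yon\two = \yon(\two^\N) \).
The formula defines the subobject \( \bigvee_n \yon\{\alpha \mid \alpha(n) = 1\} \), which is decidable by Corollary~\ref{cor:dec} and so equals its double negation.
Apply this internally to the characteristic function of \( p \).
\end{proof}

\section{Borel mathematics and the internal logic}

\subsection{Internal Kuroda = truth on points}
Let \( \phi^\ku \) be the result of inserting \( \neg\neg \) after each universal quantifier of \( \phi \).
The \defword{Kuroda translation} \cite{Kur} of \( \phi \) is \( \neg\neg\phi^\ku \).
We treat the basic and the extended language of \cite{HLS} together.

\begin{defn}
The \defword{second-order sorts} are generated from \( \N \) and the finite sets \( \N_{<n} \) by forming \( A \times B \), \( A + B \), \( A^{<\N} \), and, when \( A \) denotes a countable set, \( B^A \).%
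\footnote{The restriction on \( A \) is implicit in \cite[\S4.1.1]{HLS}, where these sorts are required to denote standard Borel spaces.}
The language \( \cL_\TOA^+ \) has these sorts, together with a sort \( B^A \) for any two second-order sorts.
Its function symbols are the numerals, successor, addition, multiplication, projections, pairing, coproduct injections, list constructors, and evaluations.
It contains the basic language \( \cL_\TOA \), whose sorts are \( \N \), \( \N^\N \), \( (\N^\N)^\N \), \( \N^{(\N^\N)} \), and \( (\N^\N)^{(\N^\N)} \).

In the \defword{Borel interpretation}, each second-order sort denotes the evident standard Borel space, and \( B^A \) denotes the set of Borel maps \( A \to B \).
In \( \cD \), the language is interpreted using the natural numbers object, products, coproducts, list objects, and exponentials.
\end{defn}

\begin{thm}\label{thm:main}
A sentence \( \phi \) of \( \cL_\TOA^+ \) is true under the Borel interpretation if and only if \( \cD \vDash \neg\neg\phi^\ku \).
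\end{thm}

This is an instance of a statement which mentions no site.
Say that a topos satisfies the \defword{Nullstellensatz} if its initial objects are exactly its objects without points.

\begin{thm}\label{thm:general}
Let \( M \) be a structure in an elementary topos \( \cT \) satisfying the Nullstellensatz.
For every sentence \( \phi \), we have \( \Gamma M \vDash \phi \) if and only if \( \cT \vDash \neg\neg\phi^\ku \).
\end{thm}

\begin{proof}
The object \( \tm \) has a point, so it is not initial.
A non-initial subobject of \( \tm \) has a point, so it is all of \( \tm \).
Thus \( \Sub(\tm) \) is the two-element Boolean algebra.
In particular, the outer \( \neg\neg \) can be dropped.

Add a constant for each point of each sort.
We show that \( \cT \vDash \phi^\ku \) iff \( \Gamma M \vDash \phi \), for sentences of the enlarged language, by induction on the number of logical symbols.
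An atomic sentence says the same thing on both sides: that two points are equal, or that a tuple of points lies in a given subobject.
The connectives, including \( \top \) and \( \bot \), are computed in the two-element Boolean algebra on both sides.

For the quantifiers, let \( S = [\psi^\ku]_x \), where \( x : X \).
A point \( a \) of \( X \) lies in \( S \) iff \( a^*S = \tm \), which by (L2) and the inductive hypothesis means that \( \Gamma M \vDash \psi(a) \).
Since \( a^*\neg S = \neg a^* S \), the points of \( \neg S \) are exactly the remaining points of \( X \).
By (L3), and because \( \neg\neg S = X \) iff \( \neg S = \ini \), we obtain
\begin{align*}
\cT \vDash \exists x\, \psi^\ku
  &\iff S \ne \ini \iff S \text{ has a point} \iff \Gamma M \vDash \exists x\, \psi, \\
\cT \vDash \forall x\, \neg\neg\psi^\ku
  &\iff \neg S = \ini \iff \neg S \text{ has no point} \iff \Gamma M \vDash \forall x\, \psi. \qedhere
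\end{align*}
\end{proof}

Let \( \cC \) be a small category with finite limits and a pretopology \( J \).
As in \cite{HLS}, an object of \( \cC \) is \defword{empty} if the empty family covers it.

\begin{lem}\label{lem:site}
If \( \tm \in \cC \) is non-empty and every non-empty object of \( \cC \) has a point, then \( \Sh(\cC,J) \) satisfies the Nullstellensatz.
\end{lem}

\begin{proof}
Let \( O(U) \) be a singleton for \( U \) empty, and \( \emptyset \) otherwise.
This is a presheaf because covers pull back, and a sheaf because covers compose.
Every sheaf has exactly one section over each empty object, so \( O \) is the initial sheaf.
It has no points, as \( \Gamma O = O(\tm) = \emptyset \).
Conversely, if \( F(\tm) = \emptyset \), then restricting along a point shows that \( F(U) = \emptyset \) for every non-empty \( U \).
Hence \( F \cong O \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
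The only empty object of \( \SBor \) is \( \emptyset \), so \( \cD \) satisfies the Nullstellensatz by Lemma~\ref{lem:site}.
By Theorem~\ref{thm:general}, it remains to see that applying \( \Gamma \) to the interpretation of \( \cL_\TOA^+ \) in \( \cD \) gives the Borel interpretation.

By \S\ref{subsec:groth}, the second-order sorts and the function symbols between them are built in \( \cD \) from countable products and coproducts, in the same way as in \( \SBor \).
By Proposition~\ref{propn:yoneda}, they are therefore the images under \( \yon \) of their Borel interpretations, and \( \Gamma\yon \) is the underlying-set functor.
For each remaining sort \( B^A \), we have
\begin{equation}\label{eq:points}
\Gamma\big((\yon B)^{\yon A}\big) \cong \operatorname{Hom}(\yon A, \yon B) \cong \operatorname{Hom}(A,B),
\end{equation}
and under this bijection evaluation sends a Borel map \( f \) and a point \( a \) to \( f \circ a \).
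\end{proof}

We likewise recover the version for a general site.
The language \( \cL_\cC \) has sorts \( B^A \) for \( A,B \in \cC \), symbols for composition, and a constant for each morphism.
It is interpreted in sets by \( \cC(A,B) \), and in sheaves by \( (\yon B)^{\yon A} \).

\begin{cor}
Let \( (\cC,J) \) be subcanonical and as in Lemma~\ref{lem:site}.%
\footnote{In \cite{HLS}, the non-emptiness of \( \tm \) is treated as a consequence of subcanonicity. It does have to be assumed: if \( \tm \) is empty, the topos is degenerate and the conclusion fails for \( \phi = \bot \).}
A sentence \( \phi \) of \( \cL_\cC \) is true of the morphisms of \( \cC \) if and only if \( \Sh(\cC,J) \vDash \neg\neg\phi^\ku \).
\end{cor}

\begin{proof}
The bijections \eqref{eq:points} hold for any subcanonical site, and respect constants and composition.
Apply Lemma~\ref{lem:site} and Theorem~\ref{thm:general}.
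\end{proof}

\begin{rmk}\label{rmk:converse}
For the sentence \( \neg\exists x : X.\ \top \), the conclusion of Theorem~\ref{thm:general} says that \( X \) has no points iff \( X \) is initial.
So that conclusion holds for all structures in a topos only if the topos satisfies the Nullstellensatz.
\end{rmk}

\subsection{Borel myopia}
We recall the definitions of \cite[\S4.3]{HLS}.
The object \( P = \pow(\two^\N) \) of \( \cD \) carries operations
\[
i_\basic \colon \two^{<\N} \to P, \qquad \neg \colon P \to P, \qquad {\textstyle\bigcap,\ \bigcup} \colon P^\N \to P,
\]
where \( i_\basic(s) \) is the set of sequences extending \( s \).
The object \( \code = (\N_{<3} + \two^{<\N})^{\N^{<\N}} \) of labelled trees carries operations \( f_\basic, f_\neg, f_\cap, f_\cup \) of the same arities.
The first labels every node by \( s \), and the others attach the given trees to a new root labelled by the name of the operation.
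Only their arities will matter.
We give \( \code \times P \) the componentwise operations.

Call a subobject of \( P \) or of \( \code \times P \) \defword{closed} if all four operations restrict to it.

\begin{defn}
The objects \( \Bo \le P \) of \defword{Borel sets} and \( \cBo \le \code \times P \) of \defword{coded Borel sets} are the internal intersections of all closed subsets, or equivalently, the least closed subobjects.
The object \( \uBo \le P \) of \defword{uniformly Borel sets} is the image of \( \cBo \) under the projection.
The object \( \Dec \le P \) is defined by the formula \( \forall x.\ x \in p \vee x \notin p \).
\end{defn}

\begin{thm}\label{thm:myopia}
In \( \cD \), we have \( \uBo = \Bo = \Dec \).
\end{thm}

\begin{proof}
For \( U \in \SBor \), we have \( P(U) = \Sub(\yon(U \times \two^\N)) \).
By \S\ref{subsec:groth}, a section of \( P^\N \) is a sequence of sections of \( P \), and \( \neg, \bigcap, \bigcup \) act on \( P(U) \) as negation, meet, and join.
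So Corollary~\ref{cor:dec} identifies \( \Dec(U) \) with the Borel \( \sigma \)-algebra of \( U \times \two^\N \), on which these operations are the usual ones.
For a finite sequence \( s \), let \( N_s \subseteq \two^\N \) be the set defined by the equations \( x(i) = s_i \).
As \( \yon \) preserves finite limits, the constant section \( i_\basic(s) \) over \( U \) is \( U \times N_s \).

\emph{\( \uBo \le \Bo \).}
The subobject \( \code \times \Bo \) is closed, so it contains \( \cBo \).

\emph{\( \Bo \le \Dec \).}
Since \( \two^{<\N} \) is the coproduct of its points, the first paragraph shows that \( \Dec \) is closed.

\emph{\( \Dec \le \uBo \).}
We use the classical argument for coding the sections of a Borel set in a Borel way.
Fix \( U \), and let \( \cG \) be the family of Borel sets \( B \subseteq U \times \two^\N \) such that \( (t,B) \in \cBo(U) \) for some \( t \in \code(U) \).
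Clearly \( \cG \subseteq \uBo(U) \).
Applying \( f_\neg \) to a witness \( t \), or \( f_\cup \) to a sequence of witnesses, shows that \( \cG \) is closed under complements and countable unions.

For \( V \subseteq U \) Borel, we have \( \cBo(U) \cong \cBo(V) \times \cBo(U \setminus V) \), because \( \cBo \) is a sheaf.
Writing \( \nil \) for the empty sequence, glue the constant sections
\[
\big(f_\basic(s),\, i_\basic(s)\big) \text{ over } V
\qquad\text{and}\qquad
\big(f_\neg f_\basic(\nil),\, \neg i_\basic(\nil)\big) \text{ over } U \setminus V.
\]
The second component of the result is \( V \times N_s \), so this rectangle lies in \( \cG \).
Such rectangles generate the Borel \( \sigma \)-algebra of \( U \times \two^\N \).
Hence \( \Dec(U) = \cG \subseteq \uBo(U) \).
\end{proof}

\begin{rmk}\label{rmk:canonical}
Beyond the first paragraph of the proof of Proposition~\ref{propn:yoneda}, we have used only that the topology is subcanonical and that countable Borel partitions are covers.
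(No space \( U \ne \emptyset \) is then an empty object, since \( \yon\two \) has at least two sections over \( U \).)
Theorems A and B therefore hold for every subcanonical topology containing \( J_\SBor^\inc \).
This includes the canonical topology, which by an argument of Hou \cite[Appendix~A]{HLS} consistently differs from \( J_\SBor \).
\end{rmk}

\end{document}
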